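\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\U}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Quasiconformal mappings and measurable coefficients]{On quasiconformal mappings and elliptic PDE with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalaj proved that a quasiconformal selfmapping of the unit disk with $|L[w]|\le \mathcal B|\nabla w|^2+\Gamma$ is Lipschitz if the elliptic operator $L$ has Lipschitz coefficients. We prove that measurable coefficients suffice in the plane, and in no higher dimension. The planar theorem holds between Dini smooth domains, with $\mathcal B$ and $\Gamma$ in the optimal Lorentz space $L^{2,1}$, and $w$ is bi-Lipschitz if $\Gamma$ is small. For $n\ge3$ the Lipschitz estimate survives at boundary points, and holds globally for VMO coefficients. For measurable coefficients it fails for every $K>1$, even for $K$-quasiconformal diffeomorphisms of the ball with $L[w]=0$.
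\end{abstract}
\maketitle

\section{Introduction and notation}

\subsection{Quasiconformal mappings}
For an $n\times n$ matrix $P$, $n\ge 2$, let $|P|$ and $l(P)$ be its largest and smallest singular values. We write $\nabla w$ for the differential of a mapping and $\nabla^2w$ for the $n$-tuple of Hessians of its components. A sense-preserving homeomorphism $w\in W^{1,n}_{\rm loc}$ between domains of $\R^n$ is $K$-quasiconformal ($K$-q.c.) if
\begin{equation}\label{qc}
|\nabla w|\le K\,l(\nabla w)\quad\text{a.e.}
\end{equation}
We call $|\nabla w|/l(\nabla w)$ the dilatation. Balls are denoted by $B(x,r)$ and $B_r=B(0,r)$, and $\U=B_1$. A bounded domain is \emph{Dini smooth} if near each boundary point it is the region above the graph of a $C^1$ function whose gradient has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.

\subsection{Elliptic operator}
Let $D,\Omega\subset\R^n$ be Dini smooth domains. Let $A=\{a^{ij}\}$ be a measurable symmetric matrix function on $D$, and put
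\begin{equation}\label{ell}
L[u]=\sum_{i,j=1}^na^{ij}D_{ij}u,\qquad \Lambda^{-1}|\xi|^2\le\langle A\xi,\xi\rangle\le\Lambda|\xi|^2 .
\end{equation}
We write $A\in\rm VMO$ if the mean oscillation of $A$ over balls contained in $D$ tends to zero uniformly with the radius. This holds, for example, if $A$ is uniformly continuous.

We study mappings $w\in W^{2,n}_{\rm loc}$ of $D$ onto $\Omega$ such that
\begin{equation}\label{ineq}
|L[w]|\le \mathcal B(w)|\nabla w|^2+b|\nabla w|+\Gamma\quad\text{a.e. in }D.
\end{equation}
Here $\mathcal B\in L^{n,1}(\Omega)$ and $b,\Gamma\in L^{n,1}(D)$ are nonnegative. The Lorentz space $L^{n,1}$ has the norm
$$\|g\|=\int_0^\infty|\{|g|>t\}|^{1/n}\,dt,$$
and on a bounded domain it contains $L^p$ for all $p>n$. By \emph{the data} we mean $n$, $K$, $\Lambda$, $D$, $\Omega$, $\|\mathcal B\|$, $\|b\|$, one point $a\in D$ with its image $w(a)$, and the VMO modulus of $A$ when VMO is assumed.

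\subsection{Background and statement of the main results}
The following results are closest to ours.

1) Harmonic q.c. selfmappings of the disk are bi-Lipschitz (Pavlovi\'c \cite{Pa}). Kalaj \cite{K15} treated Dini smooth plane domains.

2) Q.c. selfmappings of the disk with bounded Laplacian are Lipschitz, and bi-Lipschitz if the Laplacian is small (Kalaj and Pavlovi\'c \cite{KP}). For the Lipschitz property, $\Delta w\in L^p$ with $p>2$ is enough (Kalaj and Saksman \cite{KS}).

3) Harmonic q.c. mappings between $C^{1,\alpha}$ domains of $\R^n$ are Lipschitz (Gjokaj and Kalaj \cite{GK}). See \cite{KZ} for mappings of the ball onto Dini smooth domains.

4) A q.c. selfmapping of the disk with $|L[w]|\le\mathcal B|\nabla w|^2+\Gamma$ is Lipschitz if $\mathcal B,\Gamma$ are constants and $A$ is Lipschitz (Kalaj \cite{K13}). This theorem is our starting point.

5) Kalaj \cite{K23} extended 4) to $C^2$ domains of $\R^n$ and $\Gamma\in L^p$, $p>n$, for sufficiently regular coefficients.

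We determine the dimensions in which 4) holds with no regularity of $A$ at all.

\begin{theorem}\label{main}
Let $w\in W^{2,n}_{\rm loc}$ be a $K$-q.c. mapping of $D$ onto $\Omega$ satisfying \eqref{ineq}. Suppose that $n=2$ and $A$ is merely measurable, or that $n\ge3$ and $A\in\rm VMO$. Then
\begin{equation}\label{up}
|w(x)-w(y)|\le C(1+\|\Gamma\|)\,|x-y|
\end{equation}
for all $x,y\in\overline D$, where $C$ depends only on the data. If $n=2$ and $\|\Gamma\|\le 1/C$, then also
\begin{equation}\label{low}
|w(x)-w(y)|\ge |x-y|/C .
\end{equation}
\end{theorem}

At the boundary, no regularity of $A$ is needed in any dimension.

\begin{theorem}\label{bdry}
Let $n\ge2$, let $A$ be measurable, and let $w\in W^{2,n}_{\rm loc}$ be a $K$-q.c. mapping of $D$ onto $\Omega$ satisfying \eqref{ineq}. Then \eqref{up} holds for $x\in\overline D$ and $y\in\partial D$. If $\|\Gamma\|\le1/C$, so does \eqref{low}.
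\end{theorem}

In the interior, the case $n\ge3$ is different.

\begin{theorem}\label{counter}
Let $n\ge3$. There is a $K$-q.c. $C^\infty$ diffeomorphism $w$ of $\U$ onto itself such that $L[w]=0$ for some $A\in C^\infty(\U)$ satisfying \eqref{ell}, and $w$ is not H\"older continuous on $\U$ with exponent $\alpha$. The parameters can be chosen in either of the following ways.
\begin{enumerate}
\item[(i)] $K\in(1,2]$ is arbitrary, $\Lambda$ depends only on $n$, and $\alpha=1-c_n(K-1)$ with $c_n\in(0,1)$ depending only on $n$.
\item[(ii)] $\alpha\in(0,1)$ is arbitrary, and $K,\Lambda$ depend on $n$ and $\alpha$.
\end{enumerate}
\end{theorem}

Since $K$-q.c. selfmappings of $\U$ are H\"older continuous with exponent $1/K$, the loss in (i) has the largest possible order as $K\to1$. We do not determine the best $c_n$.

\begin{remark}
None of $\mathcal B,b,\Gamma$ can be taken in a larger Lorentz space $L^{n,s}$, $s>1$. To see this we vary an example from \cite{KS}. The mapping $w(x)=x\log\log(e^e/|x|)$ is a q.c. selfmapping of $\U$ which is not Lipschitz. With $g(x)=C/(|x|\log(e^e/|x|))$ we have
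$$|\nabla^2w|\le g\le g|\nabla w|,\qquad g\le g(w)|\nabla w|^2,$$
and $g\in L^{n,s}$ for every $s>1$. Conformal mappings show that Dini smoothness cannot be replaced by $C^1$. The mapping $z|z|^2$ shows that \eqref{low} can fail if $\Gamma$ is not small.
\end{remark}

Section 2 contains the estimates at a single scale, and Section 3 iterates them. As in \cite{K13}, quasiconformality lets us control $w$ near the boundary by one real function. The boundary iteration is of a kind known for scalar equations \cite{Sa08,LXZ}; we apply it to both $w$ and $w^{-1}$. The interior iteration follows Caffarelli \cite{Ca}, with $L^{n,1}$ entering as in \cite{DKM}.

Theorem~\ref{counter} is proved in Section 4. For scalar solutions in $\R^3$, the failure of Lipschitz estimates is due to Safonov \cite{Sa87}. Le, Sun and Tran \cite{LST} disproved even $W^{1,1}$ estimates, by modifying a function in one direction at a time while its transversal Hessian stays indefinite. Our construction shares that principle. The additional difficulty is that $n$ functions must solve the same equation and form a homeomorphism of bounded dilatation.

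\section{Auxiliary results}

In Sections 2 and 3, $w$ is as in Theorem~\ref{bdry}. Constants depend only on the data and on any indicated parameters. In particular they do not depend on $\Gamma$.

\subsection{Distortion and the lower order terms}
Let $f:G\to G'$ be either $w$ or $w^{-1}$. Both domains are bounded and uniform. Hence $f$ extends to a quasisymmetric homeomorphism of the closures (see \cite{Va} and \cite[Chapter 11]{He}): for some $\tau\in(0,1]$,
\begin{equation}\label{qs}
|x-y|\le t|x-z|\ \Longrightarrow\ |f(x)-f(y)|\le C\max\{t^\tau,t^{1/\tau}\}\,|f(x)-f(z)|.
\end{equation}
For $x\in\overline G$ and $0<r\le\diam G$ put
$$G(x,r)=G\cap B(x,r),\qquad \rho_f(x,r)=\sup_{G(x,r)}|f-f(x)|.$$
It follows from \eqref{qs} that, for $s\le r$,
\begin{gather}
C^{-1}(s/r)^{1/\tau}\le\rho_f(x,s)/\rho_f(x,r)\le C(s/r)^\tau,\label{pow}\\
G'\big(f(x),\rho_f(x,r)/C\big)\subset f(G(x,r)).\label{incl}
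\end{gather}
The Jacobian $J$ of the quasisymmetric mapping $w^{-1}$ satisfies Gehring's reverse H\"older inequality, with some exponent $p>1$, on all sets $\Omega(y,\rho)$; see \cite[Theorem 7.11]{HK}. Together with \eqref{pow} and \eqref{incl} this gives
\begin{equation}\label{rh}
\Big(\rho^{-n}\int_{\Omega(w(x),\rho)}J^p\Big)^{1/p}\le C(r/\rho)^n,\qquad \rho=\rho_w(x,r).
\end{equation}

Put $\beta=b+\mathcal B(w)|\nabla w|$. A change of variables shows that $\|\beta\|_{L^n(D)}\le C$. By \eqref{qc}, every component $w^i$ satisfies
\begin{equation}\label{comp}
|L[w]|\le\beta|\nabla w|+\Gamma\le K\beta|\nabla w^i|+\Gamma .
\end{equation}
We use two results of Krylov on equations with drift in $L^n$; see \cite{Kr1,Kr3} for (a) and \cite{Kr2,Kr3} for (b).

\begin{proposition}[Krylov]\label{kry}
There are $q\in(n/2,n)$, $\sigma>0$ and $C$, depending only on $n$, $\Lambda$ and a bound for $K\|\beta\|_{L^n}$, with the following properties. Let $V$ be an open subset of a ball of radius $r$, let $v\in W^{2,n}_{\rm loc}(V)\cap C(\overline V)$, and let $g\ge0$.
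\begin{enumerate}
\item[(a)] If $L[v]\ge-K\beta|\nabla v|-g$, then
$$\sup_Vv\le\sup_{\partial V}v^++Cr^{2-n/q}\|g\|_{L^q(V)}.$$
\item[(b)] If $V=B_1$ and $|L[v]|\le K\beta|\nabla v|+g$, then
$$\|v\|_{C^\sigma(B_{1/2})}\le C\big(\sup|v|+\|g\|_{L^q(B_1)}\big).$$
\end{enumerate}
\end{proposition}

Fix this $q$. Extend $\beta$, $b$, $\mathcal B$ and $\Gamma$ by zero, and define
$$P_sg(x,r)=r^{1-n/s}\|g\|_{L^s(B(x,r))},\qquad \kappa=P_q\beta,\qquad\gamma=P_q\Gamma .$$
Call a sequence of radii \emph{sparse} if each interval $[t,2t]$ contains at most $C$ of its terms. By \eqref{pow}, $\rho_f(x,\cdot)$ takes sparse sequences to sparse sequences.

\begin{lemma}\label{sum}
If $x\in\overline D$ and $r_k\le\diam D$ is a sparse sequence, then
$$\sum_k\kappa(x,r_k)\le C,\qquad\sum_k\gamma(x,r_k)\le C\|\Gamma\|.$$
\end{lemma}

\begin{proof}
For $1\le s<n$ we have
\begin{equation}\label{lor}
\sum_kP_sg(x,r_k)\le C_s\|g\|.
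\end{equation}
Indeed, for the characteristic function of a set $X$, the $k$-th term is at most $C\min\{r_k,r_k^{1-n/s}|X|^{1/s}\}$, so the sum is at most $C_s|X|^{1/n}$. The general case follows from $|g|=\int_0^\infty\mathbf 1_{\{|g|>t\}}dt$ and Minkowski's inequality. This takes care of $\Gamma$ and $b$.

Define $s$ by $1-q/s=(1-q/n)/p$. Since $p>1$, we have $q<s<n$. Let $\rho=\rho_w(x,r)$. A change of variables, H\"older's inequality and \eqref{rh} give
$$\int_{D(x,r)}\mathcal B(w)^q|\nabla w|^q\le C\int_{\Omega(w(x),\rho)}\mathcal B^qJ^{1-q/n}\le Cr^{n-q}\big(P_s\mathcal B(w(x),\rho)\big)^q .$$
Thus $\kappa(x,r)\le P_qb(x,r)+CP_s\mathcal B(w(x),\rho_w(x,r))$. Now apply \eqref{lor} to the sparse sequence $\rho_w(x,r_k)$.
\end{proof}

\subsection{Interior estimates}
In this subsection $n=2$ or $A\in\rm VMO$. Suppose that $B(x,2r)\subset D$, and put $w_r(z)=(w(x+rz)-w(x))/r$. Define
$$m(r)=\sup_{B_1}|w_r|,\qquad E(r)=\min_{\ell\ \rm affine}\sup_{B_1}|w_r-\ell|,\qquad F(r)=\kappa(x,r)m(r)+\gamma(x,r).$$
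Clearly $E\le m$. If $P$ is the linear part of a minimizing $\ell$, then $|w_r(z)-Pz|\le2E(r)$ in $B_1$. Hence $|P|\le3m(r)$, and
\begin{equation}\label{mm}
|m(\theta r)-m(r)|\le4E(r)/\theta,\qquad 0<\theta<1 .
\end{equation}

\begin{lemma}\label{approx}
There is $\alpha>0$ such that for every $\eps\in(0,1)$ there is a mapping $h\in C^{1,\alpha}(\overline B_{1/8})$ with
$$\sup_{B_{1/8}}|w_r-h|\le\eps E(r)+C_\eps F(r),\qquad[\nabla h]_{C^\alpha(B_{1/8})}\le CE(r).$$
If $n=2$, the complex derivative $\partial h^1$ is $\Lambda^2$-quasiregular or constant.
\end{lemma}

\begin{proof}
We work in the variable $z$. The rescaled $\beta$ has the same $L^n$ norm, and the rescaled $\beta$ and $\Gamma$ have $L^q(B_1)$ norms $\kappa(x,r)$ and $\gamma(x,r)$. Let $L_j$ be operators with mollified coefficients $A_j\to A$ a.e. Solutions of $L_j[u]=0$ in a ball $B(z,d)\subset B_1$ satisfy
\begin{equation}\label{c1a}
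d|\nabla u(z)|+d^{1+\alpha}[\nabla u]_{C^\alpha(B(z,d/2))}\le C\osc_{B(z,d)}u
\end{equation}
uniformly in $j$. For $n=2$ this is the Morrey--Nirenberg estimate \cite[Theorem 12.4]{GT}. For VMO coefficients it follows from the interior $W^{2,2n}$ estimate of \cite{CFL}.

Let $\ell$ be minimizing and let $v$ be a component of $w_r-\ell$. By \eqref{comp},
$$|L[v]|\le K\beta|\nabla v|+3Km\beta+\Gamma .$$
Proposition~\ref{kry}(b) gives $\|v\|_{C^\sigma(B_{1/2})}\le C(E+F)$. Mollifying $v$ at a scale depending on $\eps$, we get a smooth $\tilde v$ on $\overline B_{1/4}$ with
$$|\tilde v|\le E,\qquad|v-\tilde v|\le\eps(E+F)/n,\qquad\|\tilde v\|_{C^2}\le C_\eps E .$$
Solve $L_j[u_j]=0$ in $B_{1/4}$ with boundary values $\tilde v$. The maximum principle gives $|u_j|\le E$ and $|u_j-\tilde v|\le C_\eps E(\frac1{16}-|z|^2)$. Hence \eqref{c1a} yields $|\nabla u_j|\le C_\eps E$ in all of $B_{1/4}$, and $[\nabla u_j]_{C^\alpha(B_{1/8})}\le CE$. Therefore
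$$|L_j[v-u_j]|\le K\beta|\nabla(v-u_j)|+C_\eps m\beta+\Gamma+|(L_j-L)[v]| .$$
The last term tends to zero in $L^q(B_{1/4})$. By Proposition~\ref{kry}(a),
$$\limsup_j\ \sup_{B_{1/4}}|v-u_j|\le\eps E/n+C_\eps F .$$
For each component take a subsequential limit of $u_j$ in $C^1(\overline B_{1/8})$, and add $\ell$. This defines $h$.

If $n=2$, the eigenvalues of $\nabla^2u_j$ either both vanish or have opposite signs and moduli in ratio at most $\Lambda^2$. This says that $\partial u_j$ is $\Lambda^2$-quasiregular or constant. The property is preserved by uniform limits and by adding constants.
\end{proof}

Let $\theta\le1/8$, take $\eps=\theta^{1+\alpha}$, and compare $w_r$ on $B_\theta$ with the first order Taylor polynomial of $h$ at $0$. We obtain
\begin{align}
E(\theta r)&\le C\theta^\alpha E(r)+C_\theta F(r),\label{decay}\\
m(\theta r)&\ge|\nabla h(0)|-C\theta^\alpha E(r)-C_\theta F(r).\label{mlow}
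\end{align}

The next lemma is a quantitative statement of Lewy type. Compare \cite{AN} for exact solutions.

\begin{lemma}\label{lewy}
Let $n=2$. There is $c_*>0$, independent of $\eps$, such that if the mapping $h$ of Lemma~\ref{approx} satisfies $\sup_{B_{1/8}}|w_r-h|\le c_*m(r)$, then $|\nabla h(0)|\ge c_*m(r)$.
\end{lemma}

\begin{proof}
Suppose not. Take counterexamples with the same data and $c_*\to0$, and divide each pair $w_r,h$ by $m(r)$. By \eqref{qs}, a subsequence of the mappings $w_r/m(r)$ converges uniformly to a $K$-q.c. mapping $W$ of $B_1$. The mappings $h/m(r)$ converge to $W$ in $C^1(\overline B_{1/8})$. So
$$\varphi=2\partial W^1=W_z+\overline{W_{\bar z}}$$
is quasiregular or constant, and $\varphi(0)=0$. We have $|W_{\bar z}|\le k|W_z|$ with $k<1$, and $W$ is not constant, so $\varphi\not\equiv0$.

Thus the zero of $\varphi$ is isolated, and $\varphi$ has winding number $\nu\ge1$ on a small circle $|z|=s$. On this circle $W_z$ does not vanish and has the same winding number. The tangent vector $izW_z-i\bar zW_{\bar z}$ of the simple closed $C^1$ curve $W(se^{it})$ then has winding number $\nu+1\ge2$. This contradicts Hopf's theorem on turning tangents.
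\end{proof}

\section{Proof of Theorems \ref{main} and \ref{bdry}}

\begin{proof}[Proof of Theorem~\ref{bdry}]
After rigid motions, $y=0=w(y)$ and both inner normals at $0$ equal $e_n$. There is a nondecreasing $\omega\le1$ with $\int_0^1\omega(t)\,dt/t<\infty$ such that, for $G=D$ and $G=\Omega$,
\begin{equation}\label{flat}
x_n\ge-r\omega(r)\ \text{ on }G\cap B_r,\qquad|x_n|\le r\omega(r)\ \text{ on }\partial G\cap\overline B_r .
\end{equation}
Let $f:G\to G'$ be $w$ or $w^{-1}$, and put $M=n\Lambda^2K^2$. Choose $r_0\le\diam G$ with $2M\omega(r_0)\le1/16$. Let $r_k=4^{-k}r_0$, $G_k=G\cap B_{r_k}$ and $\rho_k=\rho_f(0,r_k)$. We construct $c_k,d_k\ge0$ such that
\begin{equation}\label{ind}
f^n(x)\le c_kx_n+d_kr_k\quad\text{in }G_k,
\end{equation}
starting from $c_0=0$ and $d_0=\rho_0/r_0\le C$.

Put $S_k=c_k+4Md_k$. By \eqref{incl}, $f(G_k)$ contains the point $\rho_ke_n/C$. So \eqref{ind} implies
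\begin{equation}\label{rhoS}
\rho_k\le Cr_kS_k ,
\end{equation}
and it is enough to bound $S_k$.

\emph{Step 1: A barrier.} Assume \eqref{ind}. Let $s=x_n/r_k+\omega(r_k)$, so that $0\le s\le2$ on $G_k$. Define
$$\phi(x)=c_kx_n+d_kr_k\big(|x|^2/r_k^2+Ms(2-s)\big).$$
Then $|\nabla\phi|\le CS_k$ on $G_k$. The Hessian of $\phi$ is a nonnegative multiple of $I-Me_n\otimes e_n$. Hence $\tr(P\nabla^2\phi)\le0$ for every symmetric $P\ge0$ with $|P|\le\Lambda^2K^2l(P)$. This includes $P=A$ and $P=\nabla w\,A\,\nabla w^t$.

On the spherical part of $\partial G_k$ we have $f^n\le\phi$. On the rest, \eqref{flat} gives $f^n\le\rho_k\omega(\rho_k)$ and $\phi\ge-c_kr_k\omega(r_k)$. Thus
\begin{equation}\label{bv}
f^n-\phi\le Cr_kS_k\big(\omega(r_k)+\omega(\rho_k)\big)\quad\text{on }\partial G_k .
\end{equation}

\emph{Step 2: Comparison.} If $f=w$, then $v=w^n-\phi$ satisfies
$$L[v]\ge-K\beta|\nabla v|-CS_k\beta-\Gamma$$
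by \eqref{comp}. By Proposition~\ref{kry}(a), the bound \eqref{bv} extends to $G_k$ with the additional term $Cr_k(\kappa(0,r_k)S_k+\gamma(0,r_k))$.

If $f=w^{-1}$, we argue on the open set $f(G_k)\subset D\cap B_{\rho_k}$, so that no second derivatives of $w^{-1}$ are needed. The function $v=x_n-\phi\circ w$ belongs to $W^{2,n}_{\rm loc}$, and
$$L[v]=-\tr\big(\nabla w\,A\,\nabla w^t\,\nabla^2\phi\big)-\langle\nabla\phi(w),L[w]\rangle\ge-|\nabla\phi(w)|\,(\beta|\nabla w|+\Gamma).$$
By \eqref{qc}, $|\nabla\phi(w)||\nabla w|\le K|\nabla(\phi\circ w)|\le K(|\nabla v|+1)$. Hence
$$L[v]\ge-K\beta|\nabla v|-K\beta-CS_k\Gamma .$$
Since $v=(f^n-\phi)\circ w$, the additional term is now
$$C\rho_k\big(\kappa(0,\rho_k)+S_k\gamma(0,\rho_k)\big)\le Cr_k\big(\kappa(0,\rho_k)S_k+\gamma(0,\rho_k)S_k^2\big).$$

The sequences $r_k$ and $\rho_k$ are sparse. So Lemma~\ref{sum} and the Dini condition give, in both cases,
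$$f^n\le\phi+r_k\delta_k\ \text{ in }G_k,\qquad\delta_k=\sigma_kS_k+\gamma_kS_k^{\,e},$$
where $\sum\sigma_k\le C$ and $\sum\gamma_k\le C\|\Gamma\|$. Here $e=0$ if $f=w$, and $e=2$ if $f=w^{-1}$.

\emph{Step 3: Iteration.} In $G_{k+1}$ we have
$$\phi\le(c_k+2Md_k)x_n+d_kr_k\big(\tfrac1{16}+2M\omega(r_k)\big)\le(c_k+2Md_k)x_n+\tfrac12d_kr_{k+1}.$$
Thus \eqref{ind} holds for $k+1$ with $c_{k+1}=c_k+2Md_k$ and $d_{k+1}=d_k/2+4\delta_k$. Consequently
$$S_{k+1}=S_k+16M(\sigma_kS_k+\gamma_kS_k^{\,e}).$$
For $e=0$ this gives $S_k\le C(1+\|\Gamma\|)$, and \eqref{rhoS} gives \eqref{up}. For $e=2$ it gives $S_{k+1}\le C_1\exp(16M\sum_{j\le k}\gamma_jS_j)$ with a constant $C_1\ge S_0$. If $\|\Gamma\|$ is small, then $S_k\le2C_1$ for all $k$ by induction, and \eqref{rhoS} gives \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in D$ be a point where $w$ is differentiable. Let $y$ be a nearest boundary point, $r_0=|x-y|/2$ and $r_k=\theta^kr_0$. Write $m_k,E_k,F_k,\kappa_k,\gamma_k$ for the quantities of Section 2 at the radius $r_k$. Then $m_k\to|\nabla w(x)|$. By \eqref{qs}, $m_0$ is comparable to $|w(x)-w(y)|/|x-y|$. So Theorem~\ref{bdry} gives $m_0\le C(1+\|\Gamma\|)$, and $m_0\ge1/C$ if $\|\Gamma\|$ is small.

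\emph{The upper bound.} Fix $\theta$ so small that \eqref{decay} reads $E_{k+1}\le E_k/2+CF_k$. By \eqref{mm}, the numbers $S_k=m_k+8E_k/\theta$ satisfy
$$S_{k+1}\le S_k+CF_k\le(1+C\kappa_k)S_k+C\gamma_k .$$
Lemma~\ref{sum} gives $|\nabla w(x)|\le\sup S_k\le C(1+\|\Gamma\|)$. This holds for a.e. $x$, and $D$ is quasiconvex, so \eqref{up} follows.

\emph{The lower bound.} Let $n=2$, and put $\eta_k=E_k/m_k\le1$ and $f_k=F_k/m_k$. Fix first $\theta$ and then $\delta>0$ sufficiently small. If $f_k\le\delta$, then Lemma~\ref{lewy} applies, and \eqref{mlow} gives $m_{k+1}\ge c_*m_k/2$. Since $c_*$ does not depend on $\theta$, \eqref{decay} then gives
$$\eta_{k+1}\le\eta_k/2+Cf_k .$$
If $f_k>\delta$, the same inequality holds trivially once $C\ge1/\delta$. Hence
$$\sum_{j\le k}\eta_j\le2+C\sum_{j<k}f_j\le C+C\sum_{j<k}\gamma_j/m_j .$$
By \eqref{mm} and \eqref{pow},
$$m_{k+1}/m_k\ge\max\{1-4\eta_k/\theta,\ 1/C\}\ge\exp(-C'\eta_k).$$
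So there is a constant $c_1\in(0,m_0]$, depending only on the data, with
$$m_{k+1}\ge c_1\exp\Big(-C\sum_{j<k}\gamma_j/m_j\Big).$$
If $\|\Gamma\|$ is small, induction gives $m_k\ge c_1/2$ for all $k$. Thus $l(\nabla w)\ge c_1/(2K)$ a.e. The q.c. mapping $w^{-1}$ therefore has bounded differential on the quasiconvex domain $\Omega$, which proves \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Let $n\ge3$. A smooth mapping into $\R^n$ will be called a \emph{solution} if $L[W]=0$ for some smooth positive definite $A$. It is a \emph{$\Lambda$-solution} if $A$ can be chosen to satisfy \eqref{ell}. Both properties are local, by a partition of unity. The first is preserved by invertible affine changes of variables in the domain and the target, and the second by similarities. A solution with positive Jacobian is called \emph{admissible}.

Let $\mathcal S$ be the set of $n$-tuples $H=(H^1,\dots,H^n)$ of symmetric matrices such that $\sum\xi_iH^i$ has both a positive and a negative eigenvalue for every $\xi\ne0$.

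\begin{lemma}\label{S}
A tuple lies in $\mathcal S$ if and only if it is linearly independent and $\tr(AH^i)=0$ for all $i$ and some positive definite $A$. The set $\mathcal S$ is open and connected. A smooth mapping with $\nabla^2W\in\mathcal S$ is a solution, with a uniform $\Lambda$ if $\nabla^2W$ stays in a fixed compact subset of $\mathcal S$.
\end{lemma}

\begin{proof}
If $H\in\mathcal S$, its span misses the compact convex set of nonnegative matrices of trace one. Separating the two sets gives $A$. The converse is clear. For $H'$ near $H$, the orthogonal projection of $A$ onto the complement of the span of $H'$ is positive definite and depends smoothly on $H'$. This proves openness and the last assertion.

The path $A^{s/2}HA^{s/2}$, $0\le s\le1$, joins $H$ in $\mathcal S$ to an independent tuple of traceless matrices. Such tuples form a connected subset of $\mathcal S$, because the traceless symmetric matrices have dimension $n(n+1)/2-1>n$.
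\end{proof}

Let $\mathcal G$ be the set of smooth germs $\Phi(x)=x+O(|x|^2)$ with $\nabla^2\Phi(0)\in\mathcal S$.

\begin{lemma}\label{germ}
Let $\Phi,\Psi\in\mathcal G$. For every small $r$ there is an admissible mapping on $B_r$ which equals $\Phi$ near $\partial B_r$ and $\Psi$ near $0$.
\end{lemma}

\begin{proof}
The asserted relation between $\Phi$ and $\Psi$ is transitive. As $\mathcal S$ is connected, it suffices to prove it when both Hessians at $0$ lie in a small neighborhood of a given $H\in\mathcal S$. Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put
\begin{equation}\label{cut}
W=\Phi+\zeta(x/r)(\Psi-\Phi).
\end{equation}
On $B_r$ we have $\nabla W=I+O(r)$ and
$$|\nabla^2W-\nabla^2\Phi(0)|\le C|\nabla^2\Psi(0)-\nabla^2\Phi(0)|+O(r).$$
So $W$ is admissible by Lemma~\ref{S}.
\end{proof}

Write $x=(y,t)\in\R^{n-1}\times\R$. Let $Z=\{|y|<r,\ |t|<r^2\}$ and $T_N(y,t)=(y,Nt)$. The next lemma is needed only for $n=3$.

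\begin{lemma}\label{reg}
Let $n=3$ and let $W$ be smooth near $\overline Z$. Suppose that $L'[W]=0$, where $L'=\sum_{i,j\le2}a^{ij}(y,t)D_{ij}$ has a smooth positive definite $2\times2$ matrix. Then $W$ is a limit of solutions in $C^2_{\rm loc}(Z)$.
\end{lemma}

\begin{proof}
For each $t$, solve $L'[V]=-W_{tt}$ in the disk $|y|<r$ with zero boundary values. The solution depends smoothly on the parameter $t$, so $V$ is smooth on $\overline Z$. For $0<\delta<1$, solve
$$(L'+\delta D_{33})[R]=-\delta^2V_{tt}\ \text{ in }Z,\qquad R=0\ \text{ on }\partial Z$$
(see \cite[Theorem 6.13]{GT}). Then $W_\delta=W+\delta V+R$ satisfies $(L'+\delta D_{33})[W_\delta]=0$.

The barrier $r^2-|y|^2$ gives $R=O(\delta^2)$. In the variables $(y,t/\sqrt\delta)$, the equation for $R$ is uniformly elliptic, its coefficients are bounded in $C^1$, and its right side is $O(\delta^2)$ in $C^1$. By the interior Schauder estimate, the first and second derivatives of $R$ in these variables are $O(\delta^2)$ over compact subsets of $Z$. Hence $R=O(\delta)$ in $C^2_{\rm loc}(Z)$.
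\end{proof}

The following lemma is the main step. Its point is that $c$ does not depend on $N$.

\begin{lemma}\label{stretch}
There is $\Psi\in\mathcal G$ with the following property. For every small $r$ there is $c>0$ such that for every $N\ge1$ some admissible mapping on $B_{2r}$ equals $\Psi$ near $\partial B_{2r}$ and equals $\Psi\circ T_N$ on $\{|T_Nx|\le c\}$.
\end{lemma}

\begin{proof}
Let $\chi(y)$ be smooth, radial and nonincreasing, with compact support in $|y|<r$ and $\chi=1$ for $|y|\le r/2$. Let $\zeta\in C_c^\infty(-r^2,r^2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ for $|t|\le r^2/2$. For $c<r^2/2$, let $f$ be smooth and nondecreasing, with $|f|\le2c$ and $f(t)=t$ for $|t|\le c$. Put
$$g(t)=(1-1/N)\zeta(t)f(Nt),\qquad u(y,t)=t+\chi(y)g(t).$$
Then $u=t$ outside a compact subset of $Z$, and $u=Nt$ on $\{|T_Nx|\le c\}$. Uniformly in $N$,
\begin{equation}\label{g}
|g|\le2c,\qquad g'\ge-C_rc .
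\end{equation}
We take $r$ small, and then $c$ small depending on $r$.

\emph{The case $n\ge4$.} The harmonic quadratic forms in $y$ span a space of dimension $n(n-1)/2-1\ge n$. Choose independent ones $q^1,\dots,q^n$, and put
$$\Psi(x)=x+q(y),\qquad W(x)=\Psi(y,u)=\Psi(x)+\chi(y)g(t)e_n .$$
By \eqref{g}, $\nabla_y^2W$ is close to $\nabla_y^2q$. So every nontrivial combination of the Hessians of $W$ is indefinite already on $\R^{n-1}$, and $\nabla^2W\in\mathcal S$. The first $n-1$ components of $W$ do not depend on $t$. Hence $\det\nabla W=(1+O(r))(1+\chi g')>0$.

\emph{The case $n=3$.} There are now only two independent harmonic quadratic forms in $y$, and we use an identity to handle the third component. For a function $\phi(y,t)$ define
$$\mathcal H[\phi]=\big(D_1\phi,\ D_2\phi,\ 2\phi-\langle y,\nabla_y\phi\rangle\big).$$
Differentiation shows that every $W=\mathcal H[\phi]$ satisfies
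\begin{equation}\label{id}
\nabla_y^2W^3=-y_1\nabla_y^2W^1-y_2\nabla_y^2W^2 .
\end{equation}
Let $h(y)=y_1^3-3y_1y_2^2$, and take
$$\phi=\tfrac12|y|^2+h(y)+(1+y_1)u,\qquad W=\mathcal H[\phi].$$
With $t$ in place of $u$, the same formula gives
$$\Psi_0(y,t)=\big(y_1+t+3y_1^2-3y_2^2,\ \ y_2-6y_1y_2,\ \ 2t+y_1t-h(y)\big).$$
We have $\det\nabla\Psi_0(0)=2$. The quadratic terms are independent and harmonic, so $\nabla^2\Psi_0(0)\in\mathcal S$. Moreover $W=\Psi_0$ outside a compact subset of $Z$, and $W=\Psi_0\circ T_N$ on $\{|T_Nx|\le c\}$.

We first show that $\det\nabla W>0$ on $\overline Z$. By \eqref{g}, for small $c$ we have there
$$P:=\nabla_y^2\phi=I+O(r),\qquad\nu:=P^{-1}\nabla_yW^3=O(r^2),$$
with absolute implied constants. Since $\phi_t=(1+y_1)(1+\chi g')$, the Schur complement formula gives
\begin{align*}
\frac{\det\nabla W}{\det P}&=2\phi_t-\langle y+\nu,\nabla_y\phi_t\rangle\\
&=(2+y_1-\nu_1)(1+\chi g')+(1+y_1)\,\Theta\,g',
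\end{align*}
where $\Theta=-\langle y+\nu,\nabla\chi\rangle$. Wherever $\nabla\chi\ne0$, it is a negative multiple of $y$, and $|y|\ge r/2\ge|\nu|$. Thus $0\le\Theta\le C_r$. The lower bound for $g'$ in \eqref{g} now shows that the Jacobian is positive.

Next, $\nabla_y^2W^1$ and $\nabla_y^2W^2$ are close to a fixed basis of the traceless symmetric $2\times2$ matrices. So there is a unique symmetric matrix of trace $2$ orthogonal to both, and it is smooth and close to $I$. By \eqref{id} it is also orthogonal to $\nabla_y^2W^3$. Lemma~\ref{reg} therefore gives, for each fixed $N$, solutions $W_\delta\to W$ in $C^2_{\rm loc}(Z)$.

The set $X\subset\overline Z$ where $\nabla^2W\notin\mathcal S$ is a compact subset of $Z'=Z\setminus\{|T_Nx|\le c/2\}$. Take $\psi\in C_c^\infty(Z')$ equal to $1$ on an open neighborhood of $X$. For small $\delta$, the mapping $W+\psi(W_\delta-W)$ has positive Jacobian. It equals $W_\delta$ on that neighborhood, and elsewhere its Hessian lies in $\mathcal S$. So it is admissible. To finish, compose with $\nabla\Psi_0(0)^{-1}$, put $\Psi=\nabla\Psi_0(0)^{-1}\Psi_0$, and replace $c$ by $c/2$.
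\end{proof}

\begin{lemma}\label{dil}
Let $\Phi\in\mathcal G$. For every small $r$ there is $c\in(0,r)$ such that for every $N\ge1$ some admissible mapping on $B_r$ equals $\Phi$ near $\partial B_r$ and equals $\Phi(Nx)$ on $B_{c/N}$.
\end{lemma}

\begin{proof}
Let $T^{(j)}$ multiply the $j$-th coordinate by $N$. Conjugating by permutations of the coordinates, we get $\Psi_j\in\mathcal G$ for which Lemma~\ref{stretch} holds with $T^{(j)}$.

Start with $\Phi$. Suppose that after $j-1$ steps the mapping equals $\Phi\circ S$ on $S^{-1}(B_{c'})$, where $S=T^{(1)}\cdots T^{(j-1)}$ and $c'$ is independent of $N$. In the variable $z=Sx$, pass from $\Phi$ to $\Psi_j$ by Lemma~\ref{germ}, and then to $\Psi_j\circ T^{(j)}$ by Lemma~\ref{stretch}. In the variable $T^{(j)}z$, pass from $\Psi_j$ back to $\Phi$ by Lemma~\ref{germ}. None of the radii used depends on $N$. After $n$ steps, $S=NI$.
\end{proof}

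\begin{proof}[Proof of Theorem~\ref{counter}]
Let $Q(x)=2x_1x-|x|^2e_1$ and $\Phi(x)=x+Q(x)$. The Hessians of the components of $Q$ are independent and orthogonal to ${\rm diag}(n-1,1,\dots,1)$. So $\Phi\in\mathcal G$.

An \emph{$(r,r')$-block with parameters $(\lambda,\mu)$} is an admissible mapping on $B_r$ which equals $\Phi$ near $\partial B_r$ and equals $\mu\lambda^{-1}\Phi(\lambda x)$ on $B_{r'/\lambda}\subset B_r$. Given also an $(r',r'')$-block $W'$, we may insert $\mu\lambda^{-1}W'(\lambda x)$ into this inner ball. The result is an $(r,r'')$-block whose parameters are the products of the given ones. Its dilatation and its ellipticity constant are at most the larger of those of the two blocks.

\emph{Step 1: Blocks of small dilatation.} Fix a small $R$. Apply Lemma~\ref{dil} with $r=R$ and a fixed $N\ge2$ such that $cN\ge4R$. The resulting mapping $W$ has bounded differential and is a $\Lambda_0$-solution. All these choices depend only on $n$. Put
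$$W_s(x)=(1-s)x+s^2W(x/s),\qquad\mu_s=1+s(N-1),\qquad\lambda_s=N^2/\mu_s .$$
Then $W_s$ is a $\Lambda_0$-solution on $B_{sR}$, and $\nabla W_s=I+O(s)$. Choose $s_0\in(0,1)$ and $C_0$ so that, for $0<s\le s_0$, the Jacobian is positive, the dilatation is at most $1+C_0s$, and $\mu_s\le2$.

Near $\partial B_{sR}$ we have $W_s=\Phi$. On $B_{sc/N}$ we have
$$W_s(x)=\mu_sx+N^2Q(x)=\mu_s\lambda_s^{-1}\Phi(\lambda_sx).$$
Since $\lambda_ssc/N\ge2sR$, $W_s$ is an $(sR,2sR)$-block. It is then also an $(sR,r')$-block for all $r'\le2sR$. By repeated insertion we obtain, whenever $0<r\le sR$ and $s\le s_0$,
\begin{equation}\label{chain}
\text{an $(r,sR)$-block which is a $\Lambda_0$-solution of dilatation at most $1+C_0s$.}
\end{equation}

\emph{Step 2: A block which can be iterated.} We find $s\le s_0$ and an $(sR,sR)$-block $Y$ whose parameters satisfy
\begin{equation}\label{gain}
\lambda>1,\qquad\mu>\lambda^{1-\alpha}.
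\end{equation}

In case (i), take $s=\min\{s_0,(K-1)/C_0\}$ and $Y=W_s$. Its dilatation is at most $K$. Since $\log\mu_s/\log\lambda_s\ge\log(1+s)/(2\log N)$, \eqref{gain} holds with $1-\alpha=c_n(K-1)$ for a small $c_n>0$.

In case (ii), take $s=s_0$. For every $N'\ge1$, Lemma~\ref{dil} gives an $(sR,c')$-block with parameters $(N',N')$, where $c'$ is independent of $N'$. Insert a fixed $(c',sR)$-block from \eqref{chain}, with parameters $(\lambda',\mu')$. The result $Y$ has parameters $(\lambda'N',\mu'N')$, and these satisfy \eqref{gain} for large $N'$. Fix such an $N'$, and let $K\ge1+C_0s_0$ bound the dilatation of $Y$.

Let $Y_k$ consist of $k$ copies of $Y$ inserted into one another. The bounds on its dilatation and ellipticity do not depend on $k$. For a fixed small $x_0\ne0$, \eqref{gain} gives
\begin{equation}\label{blow}
\frac{|Y_k(\lambda^{-k}x_0)-Y_k(0)|}{|\lambda^{-k}x_0|^\alpha}=(\mu\lambda^{\alpha-1})^k\,\frac{|\Phi(x_0)|}{|x_0|^\alpha}\longrightarrow\infty .
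\end{equation}

\emph{Step 3: A selfmapping of the ball.} The M\"obius transformation
$$\Phi_0(x)=\frac{x-|x|^2e_1}{|x-e_1|^2}=\Phi(x)+O(|x|^3)$$
has its pole at $e_1$. Let $w_0$ be a sense-preserving M\"obius selfmapping of $\U$ with $w_0(0)\ne0$. For $p\in\U$, choose a sense-preserving similarity $S$ which takes $p$ to $0$ and the pole of $w_0$ to $e_1$. Then $w_0=S'\circ\Phi_0\circ S$ with a similarity $S'$. By Lemma~\ref{S}, $w_0$ is a $\Lambda_1$-solution in $\U$ with $\Lambda_1=\Lambda_1(n)$.

Choose disjoint closed balls in $\U$ whose centers $p_j$ tend to $\partial\U$. In the $j$-th ball use the coordinates given by $S$ and $S'$ for $p=p_j$. First change $\Phi_0$ into $\Phi$ near $0$ by \eqref{cut}. The two germs have the same $2$-jet. So, if the radius of the cutoff is small, the dilatation stays below $K$ and the ellipticity constant depends only on $n$. Next insert a block from \eqref{chain}, and then $Y_{k_j}$. By \eqref{blow}, we can choose $k_j$ so that the $\alpha$-H\"older seminorm on the $j$-th ball exceeds $j$.

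The balls form a locally finite family in $\U$, so the resulting mapping $w$ is smooth. It has positive Jacobian and dilatation at most $K$, and it is a $\Lambda$-solution with $\Lambda$ as stated. It agrees with $w_0$ outside the balls and near their boundaries. By degree theory it maps each ball bijectively onto the image of that ball under $w_0$. Hence $w$ is a $K$-q.c. diffeomorphism of $\U$ onto itself, and its $\alpha$-H\"older seminorm is infinite.
\end{proof}

\begin{remark}
Applying $L$ to the identity $w^{-1}\circ w={\rm id}$ shows that $w^{-1}$ also solves a uniformly elliptic equation, with matrix $(\nabla w\,A\,\nabla w^t/|\nabla w|^2)\circ w^{-1}$. So for $n\ge3$ and measurable coefficients, the global lower bound \eqref{low} also fails for every $K>1$.
\end{remark}

\end{document}
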